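# An elimination algorithm for the conserved quantities of tropical periodic Toda lattices of all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi showed that the Young diagram given by the Lax matrix of the tropical periodic Toda lattice is also produced by an elimination algorithm. We extend this theorem from $\mathfrak{sl}_2$ to every simple Lie algebra. A state is a polygonal path with directions in a Weyl group orbit, and its conserved quantities are tropicalized traces of a Drinfeld–Sokolov monodromy. We construct an algorithm in which the corners of the path move, scatter and annihilate. For highest weight paths, the partial areas of the resulting Young diagrams are exactly these conserved quantities. For regular orbits the algorithm is also a bijection onto real rigged configurations, which gives a continuous analogue of the Kerov–Kirillov–Reshetikhin bijection in every type.

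## 1. Introduction

A state of the tropical periodic Toda lattice (trop p-Toda) is a circle cut into $2N$ segments, alternately white and black. Its conserved quantity $H_k$ is the least total length of $k$ pairwise non-adjacent segments. Extending work of Iwao and Tokihiro [IT] on integer states, Takagi [T] proved that $H_k$ is the area of the $k$ shortest rows of a certain Young diagram. The diagram is obtained by shrinking all segments at the same rate and noting when they vanish. This real version of the 10-elimination [YYT] also gives a continuous Kerov–Kirillov–Reshetikhin (KKR) bijection for $\mathfrak{sl}_2$. Takagi pointed out that no algorithm of this kind was available in higher rank.

In this paper we construct one for every simple Lie algebra $\mathfrak g$. We prove that its Young diagrams, one for each simple root, agree with those defined by the Lax operator (Theorem 7). We also prove that it is a bijection onto rigged configurations (Theorem 14). For $\mathfrak g=\mathfrak{sl}_2$ these are the two corresponding theorems of [T].

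The difficulty in higher rank is that a vanishing segment need not produce a row. Its two ends may instead scatter into new corners, so the trees used in [IT, T] are not available. We resolve each collision by means of the quantum Bruhat graph, much as one resolves collisions of fronts for a conservation law.

For $\mathfrak{sl}_2$, the 10-elimination was related to the KKR bijection [KKR] by Kirillov and Sakamoto [KS]. Continuous soliton decompositions were recently developed by Armendáriz, Blanc, Ferrari and Gabrielli [ABFG]. In higher rank, the discrete bijection is built one tensor factor at a time; see [S] for a uniform description. In type $A$, Lam, Pylyavskyy and Sakamoto [LPS] proved a tropical formula for the first diagram and conjectured one for the others. Our chains of corners are real versions of quantum Lakshmibai–Seshadri paths [LNSSS], and the scattering of two corners is a quantum Yang–Baxter move in the sense of [LL]. To our knowledge, the flow and its relation to the Lax operator are new.

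The paper is arranged as follows. In §2 we define the conserved quantities and the algorithm, and state the main theorem. We prove it in §3, leaving two lemmas, the Fan Lemma and the Localization Lemma, to §3.4 and §3.5. The bijection is treated in §4, and §5 contains concluding remarks.

## 2. Conserved quantities and the elimination algorithm

### 2.1. States and trails

Let $\mathfrak g$ have rank $r$, and let $\mathfrak h$ be the real span of its coroots. We write $\Phi^+$ for the positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, and $\alpha_0$ for the lowest root. The Weyl group $W$ has length function $\ell$. The coroot lattice is $Q^\vee$, its positive cone is $Q^\vee_+$, and $\operatorname{ht}$ is the sum of the coefficients of the simple coroots.

Let $V_a$ be the irreducible module with fundamental highest weight $\omega_a$ and highest vector $v_a$. Choose root vectors $E_\gamma$. Put $e_i=E_{\alpha_i}$, and choose $f_i\in\mathbb CE_{-\alpha_i}$ with $[e_i,f_j]=\delta_{ij}\alpha_i^\vee$ for $0\le i,j\le r$. Set $d(\gamma)=0$ for $\gamma>0$ and $d(\gamma)=1$ for $\gamma<0$.

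Fix $\lambda\in\mathfrak h$ with $\alpha_i(\lambda)>0$ for $1\le i\le r$. (In §2.1 and §2.2, $\alpha_i(\lambda)\geq0$ suffices.) A *state* is a right-continuous step function $w:[0,L)\to W$, regarded as periodic. Its path is $\pi(x)=\int_0^x w(x')\lambda\,dx'$. The state is *highest* if $\alpha_i(\pi(x))\ge0$ for $1\le i\le r$ and $0\le x\le L$.

**Definition 1.** A *trail* of colour $a$ consists of a weight $\mu$, roots $\gamma_1,\dots,\gamma_p$ with sum zero, and points $0\le\sigma_1\le\dots\le\sigma_p\le L$. We require $E_{\gamma_p}\cdots E_{\gamma_1}$ to have nonzero trace on the weight space $V_a[\mu]$. Put $\xi(x)=\mu+\sum_{\sigma_q\le x}\gamma_q$. The *degree* of the trail is $\sum_q d(\gamma_q)$, and its *loss* is
$$D=\int_0^L\bigl(\omega_a(\lambda)-\langle\xi(x),w(x)\lambda\rangle\bigr)\,dx\ \ge0 .$$
We denote by $K^{(a)}_k$ the least loss of a trail of degree at most $k$.

These are affine, closed versions of the trails of [BZ]. The degree bounds $p$, so the minimum exists. Each $E_\gamma$ is a multiple of an iterated commutator of the $e_i$ containing $e_0$ exactly $d(\gamma)$ times. We may therefore restrict to words in $e_0,\dots,e_r$ whenever convenient. The *gain* of a trail is
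$$L\omega_a(\lambda)-D=\mu(\pi(L))-\sum_q\gamma_q(\pi(\sigma_q)). \tag{1}$$

**Example 2.** Take $\mathfrak g=\mathfrak{sl}_2$ and $\alpha_1(\lambda)=1$, with $w=1$ on white segments and $w=s_1$ on black ones. A trail of degree at most $k$ is a function $\xi$ from the circle to $\{\pm\omega_1\}$ with at most $2k$ jumps. Its loss is the measure of the set where $\xi\ne w\omega_1$.

We may assume that $\xi$ is constant on each segment. Every maximal run of segments on which $\xi\neq w\omega_1$ removes two of the $2N$ jumps. So $N-k$ runs are needed, and one segment per run is enough. Hence $K^{(1)}_k=H_{N-k}$ for $0\le k\le N$, where $H_0=0$.

### 2.2. The Lax operator and the time evolutions

Extend $\pi$ by $\pi(x+L)=\pi(x)+\pi(L)$. For $0\le i\le r$ put $h=\alpha_i\circ\pi$. Let $\phi(x)$ be $\inf_{x'\ge x}h(x')$ if $h(L)\ge0$, and $\inf_{x'\le x}h(x')$ otherwise. The periodic Pitman transformation
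$$S_i\pi=\pi-(\phi-\phi(0))\,\alpha_i^\vee$$
replaces $w$ by $s_{\alpha_i}w$ wherever $\phi$ varies. It is an involution.

Our time evolutions form the group $\mathcal G$ generated by the $S_i$, the rotations of the circle, and the maps $w\mapsto uw$ with $u\in W$ permuting $\alpha_0,\dots,\alpha_r$. For $\mathfrak{sl}_2$, the map $\pi\mapsto s_1S_0\pi$ is the time evolution of trop p-Toda up to a rotation [CST, §2].

Consider the Drinfeld–Sokolov equation [DS]
$$\partial_x\Psi=\Bigl(\varepsilon^{-1}\dot\pi+b+zc_0e_0+\sum_{i=1}^rc_ie_i\Bigr)\Psi .$$
Here $b$ lies in the unit ball of $\mathfrak h$, and the $c_i$ are periodic measurable functions with values in $[1,2]$. These parameters serve to rule out accidental cancellations. Let $\tau^{(a)}_k$ be the coefficient of $z^k$ in the trace of the monodromy on $V_a$. Let $G^{(a)}_k$ be the greatest gain of a trail of degree exactly $k$, or $-\infty$ if there is none.

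**Proposition 3.** We have $\varepsilon\log\sup_{b,c}|\tau^{(a)}_k|\to G_k^{(a)}$ as $\varepsilon\downarrow0$. The numbers $G_k^{(a)}$, and hence the $K^{(a)}_k$, are invariant under $\mathcal G$.

*Proof.* The Dyson series writes $\tau_k^{(a)}$ as a finite sum over weights $\mu$ and words of degree $k$ and weight zero. These words all have the same length $p$. Each term is a trace times an integral over $\sigma_1\le\dots\le\sigma_p$, whose integrand is $e^{\text{gain}/\varepsilon}$ up to bounded positive factors. Thus
$$|\tau_k^{(a)}|\le Ce^{G_k^{(a)}/\varepsilon}. \tag{2}$$
This holds for every Lipschitz path, with the gain defined by the right side of (1) and $C$ independent of the path.

For the lower bound, take an optimal trail with word $e_{i_p}\cdots e_{i_1}$. Choose small disjoint intervals $I_1<\dots<I_p$ near its points, and set $c_i=1+\sum_{q:\,i_q=i}y_q1_{I_q}$ with $y\in[0,1]^p$. Then $\tau_k^{(a)}$ is a polynomial in $y$ of degree at most $p$. Its coefficient of $y_1\cdots y_p$ is a positive integral over $I_1\times\dots\times I_p$ times
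$$\sum_\mu \operatorname{tr}_{V_a[\mu]}(e_{i_p}\cdots e_{i_1})\,e^{\mu(\pi(L))/\varepsilon}e^{L\mu(b)} .$$
The functions $e^{L\mu(b)}$ of $b$ are linearly independent. So the supremum has exponential rate at least the gain of the trail, up to an error that vanishes as the intervals shrink.

Rotations and the maps $w\mapsto uw$ send trails to trails with the same gain and length, and hence the same degree. For $S_i$ we use the Riccati substitution familiar from [BBO]. We may assume $h(L)\neq0$, since otherwise $S_i\pi=\pi$. Absorb $b$ into the path, and put
$$I(x)=-\int_x^\infty c_ie^{-h/\varepsilon}\quad\text{if } h(L)>0,\qquad I(x)=\int_{-\infty}^xc_ie^{-h/\varepsilon}\quad\text{if } h(L)<0 .$$
The function $R=-e^{-h/\varepsilon}/I$ is periodic and satisfies $\dot R+R\dot h/\varepsilon=c_iR^2$. Hence the gauge transformation $\exp(Rf_i)$, with $z^{-1}f_0$ in place of $f_0$, preserves the form of the equation and all the traces. It replaces $\pi$ by $\pi+\varepsilon\log|I|\,\alpha_i^\vee$.

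Up to a constant, this new path tends to $S_i\pi$, uniformly in $x\in[0,L]$, $b$ and $c$. By (1), $G_k^{(a)}$ is continuous in the uniform norm. So (2) gives $G^{(a)}_k(\pi)\le G^{(a)}_k(S_i\pi)$. Equality follows because $S_i$ is an involution. ∎

### 2.3. The quantum Bruhat graph

For $w\in W$ and $\beta\in\Phi^+$, draw an edge $w\to ws_\beta$ with *label* $\beta$ and *type* $\chi$ in the following two cases:
$$\ell(ws_\beta)=\ell(w)-1\quad(\chi=0),\qquad \ell(ws_\beta)=\ell(w)+2\operatorname{ht}\beta^\vee-1\quad(\chi=1).$$
Its *weight* is $\chi\beta^\vee$. This is the quantum Bruhat graph of [BFP] with its arrows reversed. We call directed paths *chains*. A chain from $u$ to $u'$ of weight $k$ has $\ell(u)-\ell(u')+2\operatorname{ht}k$ edges. For every $w$ and $a$ there is a loop $w\to ws_a\to w$ of weight $\alpha_a^\vee$.

A *reflection order* is a total order on the positive roots in which a positive combination of two roots lies between them. We use two known facts.

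* **(Q1)** [P, Lemma 1] Any $u,u'$ are joined by a chain. All shortest chains have the same weight $\operatorname{wt}(u,u')$, and every chain has weight in $\operatorname{wt}(u,u')+Q_+^\vee$.
* **(Q2)** [BFP, §6] For each reflection order there is exactly one chain from $u$ to $u'$ with strictly increasing labels, and it is shortest.

Give a chain $w_0\to\dots\to w_n$ an *offset* $m\in\mathfrak h$. Put $m_j=m+\sum_{i\le j}\chi_i\beta_i^\vee$, and define the *speeds*
$$v_j=-\frac{\beta_j(m_{j-1})+\chi_j}{\beta_j(\lambda)} . \tag{3}$$
The chain is *diverging* if $v_1\le\dots\le v_n$, and *converging* if $v_1\ge\dots\ge v_n$. Two chains are *similar* if they have the same ends, the same speeds, and the same vertex wherever the speed changes.

**Lemma 4 (Fan Lemma).** Fix $u,u'\in W$ and an offset.

1. There is a diverging chain from $u$ to $u'$, unique up to similarity. Its weight is $\operatorname{wt}(u,u')$.
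2. For each $n\in Q^\vee_+$ there is a converging chain from $u$ to $u'$ of weight $\operatorname{wt}(u,u')+n$, unique up to similarity.
3. If two nonempty chains from $u$ to $u'$ have the same weight, then suitable averages of their speeds, with strictly positive coefficients, are equal.

### 2.4. The algorithm and the main theorem

A *line state* is a right-continuous step function $\mathbb R\to W$ equal to $1$ outside a bounded set. We extend a state by $1$ to a line state. The algorithm has a parameter $t$, the *height*, which starts at $0$.

1. Visit the jump points $x$ of $w$ from left to right. At each one place the diverging chain from $w(x-)$ to $w(x)$, taking as offset the total weight of the chains already placed. We call its edges *corners*.
2. Increase $t$ and move every corner with its speed, until two corners of different speeds meet. The corners carry along a line state $w_t$.
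3. The corners at a point $x$ now form a chain. Write its weight as $\operatorname{wt}(w_t(x-),w_t(x))+\sum_an_a\alpha_a^\vee$. Record $n_a$ *rows* of colour $a$, length $t$ and *rigging* $\alpha_a(x\lambda)$. Do this at every point, then return to step 1 with $w_t$. Stop when $w_t\equiv1$.

The rows of colour $a$ form a Young diagram $\nu^{(a)}=(\nu_1^{(a)}\ge\nu^{(a)}_2\ge\cdots)$ with real row lengths.

**Example 5.** For $\mathfrak{sl}_2$ the speeds are $-1,-2,-3,\dots$, so all bounded segments shrink at unit rate. A run of $n$ vanishing segments produces $\lceil n/2\rceil$ rows. This is the algorithm of [T, §4.2], and the riggings are its quantum numbers.

**Example 6.** Let $\mathfrak g=\mathfrak{sl}_3$ and $\alpha_1(\lambda)=\alpha_2(\lambda)=1$. Let $w$ take the values $1,s_1,s_1s_2,w_\circ$ on segments of lengths $8,1,2,3$, where $w_\circ$ is the longest element. After step 1 we have the following.

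| $t$ | vertices | positions | speeds |
|---|---|---|---|
| $0$ | $1,s_1,s_1s_2,w_\circ,s_1s_2,s_2,1$ | $8,9,11,14,14,14$ | $-1,0,-2,-3,-\frac32,0$ |
| $1$ | $1,s_1,1,w_\circ,s_1s_2,s_2,1$ | $7,9,9,11,\frac{25}2,14$ | $-1,-2,-1,-3,-\frac32,0$ |
| $2$ | $1,s_1,1,s_1,s_1s_2,s_2,1$ | $6,7,8,8,11,14$ | $-1,-2,-3,1,-\frac32,0$ |
| $3$ | $1,s_1,s_1s_2,s_2,1$ | $5,9,\frac{19}2,14$ | $-1,0,-1,-1$ |
| $\frac72$ | $1,s_1,1,s_2,1$ | $\frac92,9,9,\frac{27}2$ | $-1,-2,0,-1$ |

Rows are recorded at heights $3$ and $8$. We get $\nu^{(1)}=(8,3)$ with riggings $0,5$, and $\nu^{(2)}=(8)$ with rigging $9$. Definition 1 gives $K^{(1)}=(11,3,0,\dots)$ and $K^{(2)}=(8,0,\dots)$.

We can now state the main result.

**Theorem 7.** The algorithm stops after finitely many steps, and its output does not depend on the choices among similar chains. For every highest state, every colour $a$ and every $k\ge0$,
$$K_k^{(a)}=\sum_{i>k}\nu_i^{(a)} .$$

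Every state of trop p-Toda has a highest rotation. So by Examples 2 and 5, the case $\mathfrak{sl}_2$ is the main theorem of [T].

**Corollary 8.**

1. Highest states in the same $\mathcal G$-orbit have the same Young diagrams. On such an orbit, $K^{(a)}_k+K^{(a)}_{k+2}\ge2K^{(a)}_{k+1}$.
2. Let $\lambda$ be dominant but possibly singular, and let $w$ be highest for $\lambda$. Run the algorithm with $\lambda+\epsilon\rho^\vee$, where $\alpha_i(\rho^\vee)=1$ for $1\le i\le r$. Then $\nu_i^{(a)}$ differs from $K^{(a)}_{i-1}-K^{(a)}_i$ by at most $C\epsilon L$, with $C$ depending only on $\mathfrak g$.

The second part covers words in the letters $1,\dots,r+1$ with real run lengths, which are the states of the continuous multicolour box-ball system.

## 3. Proof of the main theorem

### 3.1. Histories

A *history* is a subdivision of $[0,\infty)$ into finitely many closed intervals, called *pieces*, together with the following data. Each piece carries a chain $1=w_0\to\dots\to w_N=1$ with offset $0$, and positions $x_1(t)\le\dots\le x_N(t)$ with $\dot x_j=v_j$. These define the line state $w_t$ equal to $w_j$ on $[x_j,x_{j+1})$. Consecutive pieces must give the same state at their common height, and the last chain must be empty. We identify histories that differ by similarity or subdivision.

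The order of the positions forces the corners leaving a point to form a diverging chain, and those arriving at a point to form a converging chain. By Lemma 4(1), the arriving weight exceeds the leaving weight by an element of $Q^\vee_+$. We record rows accordingly, as in step 3. Two consequences will be used repeatedly.

* **(H1)** The weight of the chain at height $t$ is the sum of $\alpha_a^\vee$ over the rows longer than $t$, where $a$ is the colour of the row.
* **(H2)** The leaving corners occupy exactly the jump points of $w_t$. The arriving corners occupy these points and the points where rows are recorded.

**Proposition 9.** Every line state starts exactly one history. Every finite multiset of rows, with arbitrary positive lengths and real riggings, is recorded by exactly one history.

*Proof.* By Lemma 4(1), a history starting from a given state must follow the algorithm. We show that the algorithm stops.

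Each recorded row lowers $N$ by two, so rows are recorded only finitely often. At any other collision height, $N$ and the offsets at all points are unchanged. At the leftmost collision, a converging chain with non-constant speeds is replaced by a diverging chain of the same weight. By Lemma 4(3), the first speed of this chain strictly decreases. So $(v_1,\dots,v_N)$ decreases lexicographically. There are finitely many chains with $N$ edges, and the number of steps is therefore bounded in terms of the initial $N$. When no collision remains, the whole chain from $1$ to $1$ is diverging, and so it is empty.

Now let the rows be given. By (H1), the chain is empty above the longest row. We work downwards. At a given height, the state and the rows determine the ends and weights of the arriving chains. By Lemma 4(2), they determine these chains, successively from left to right. Move the corners backwards until two of different speeds meet, or until the next row length or $0$ is reached, and repeat. Between row lengths the speeds increase lexicographically at each step, again by Lemma 4(3). So the construction reaches height $0$ and gives the unique history. ∎

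### 3.2. Elementary lemmas

A *based trail* for a line state is defined as in Definition 1, with $\mu=\omega_a$, points anywhere in $\mathbb R$, and the loss integrated over $\mathbb R$. Let $\bar K_k^{(a)}$ be the least loss of a based trail of degree at most $k$.

**Lemma 10.** For a highest state, $K_k^{(a)}=\bar K_k^{(a)}$.

*Proof.* Points of a based trail outside $[0,L]$ can be moved to $0$ or $L$ without increasing the loss. So $K_k^{(a)}\le\bar K^{(a)}_k$.

Conversely, take a trail with weight $\mu$ and word $X$ in $e_0,\dots,e_r$. Then $Xf_{j_1}\cdots f_{j_n}v_a$ is a nonzero vector of weight $\mu$ for some $j_1,\dots,j_n\ne0$. Commute the $f_j$ to the left. We find a subword $X'$, obtained by deleting letters other than $e_0$, such that $X'v_a\neq0$. The weight $\mu'$ of $X'v_a$ is $\mu$ plus a nonnegative sum of simple roots.

Append letters $e_i$ with $i\ne0$ at the point $L$, so as to return to $v_a$. The resulting based trail has the same degree. Its gain is $\mu'(\pi(L))-\sum\gamma_q(\pi(\sigma_q))$, summed over the letters of $X'$. Since the state is highest, this is at least the gain (1) of the original trail. ∎

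For $u\in W$ and $\beta\in\Phi^+$, put $u'=us_\beta$ and $\delta=-u\beta$. If $u\to u'$ is an edge, its type is $d(\delta)$. The roots other than $\pm\delta$ split into maximal strings $\gamma,\gamma+\delta,\dots,\gamma+(n-1)\delta$. Call a string *mixed* if $u^{-1}$ sends its members to roots of both signs.

**Lemma 11.** We have $|\ell(u)-\ell(u')|\le2\operatorname{ht}\beta^\vee-1$. If $u\to u'$ is an edge, then $d(\gamma'+\delta)=d(\gamma')+d(\delta)$ for any consecutive members $\gamma',\gamma'+\delta$ of a mixed string.

*Proof.* Consider a string with $n$ members, of which $p$ are negative. The members made positive by $u^{-1}$ are the first $q$, for some $q$. Since $s_\delta$ reverses the string, those made negative by $u'^{-1}$ are the first $n-q$.

If $\delta>0$, the string contributes $n-\max(p,q)$ to $\ell(u)$ and $\max(n-p-q,0)$ to $\ell(u')$. The case $\delta<0$ is symmetric. Counting also $\pm\delta$, we get
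$$|\ell(u)-\ell(u')|=1+\sum_{\text{strings}}\min(p,q,n-p,n-q).$$
From $2\operatorname{ht}\beta^\vee=\sum_{\alpha>0}\alpha(\beta^\vee)$ we get
$$2\operatorname{ht}\beta^\vee-1=1+\sum_{\text{strings}}q(n-q).$$
The inequality follows term by term.

For an edge of type $0$, all the minima vanish, so each mixed string has constant sign. For an edge of type $1$, the two sums agree term by term. This forces $n=2$ and $p=1$ on each mixed string, and its first member is the positive one because $\delta<0$. ∎

### 3.3. Proof of Theorem 7

The first assertion is contained in Proposition 9. Fix a colour $a$ and omit it from $\nu$ and $\bar K$. For a line state $w$ and $y>0$, put
$$F(w,y)=\min_k\,(\bar K_k+yk).$$

Suppose that $w$ is given by a chain from $1$ to $1$ with positions $x_1\le\dots\le x_N$. Put $\delta_j=-w_{j-1}\beta_j$. A based trail is *local* if its word is $E_{\delta_N}^{n_N}\cdots E_{\delta_1}^{n_1}$, with the $j$th power placed at $x_j$.

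**Lemma 12 (Localization Lemma).** $F(w,y)$ is the minimum of $D+y\deg$ over local trails.

On a piece of a history, consider
$$\eta_t(x)=w_j(x\lambda+tm_j)+b_j\qquad(x_j\le x\le x_{j+1}).$$
The linear parts of two neighbouring expressions differ by $\bigl(\beta_j(x\lambda+tm_{j-1})+t\chi_j\bigr)\delta_j^\vee$. By (3), this is constant along the $j$th corner. So we can choose constants $b_j$, with $b_0=0$, that make $\eta_t$ continuous for all $t$ in the piece. Then $\partial_x\eta_t=w_t\lambda$, and (3) also gives
$$\frac{d}{dt}\,\delta_j(\eta_t(x_j))=-\beta_j(v_j\lambda+m_{j-1})=\chi_j=d(\delta_j). \tag{4}$$

For large $X$, the loss of a local trail is
$$D=2X\omega_a(\lambda)-\omega_a(\eta_t(X)-\eta_t(-X))+\sum_jn_j\delta_j(\eta_t(x_j)).$$
Hence $\dot D=\deg-M(t)$, where $M(t)=\omega_a(m_N-m_0)$. By (H1), $M(t)$ is the number of rows of colour $a$ longer than $t$. Thus $D+(y-t)\deg$ has derivative $-M(t)$ for every local trail. By Lemma 12, the continuous function $F(w_t,y-t)$ has the same derivative for $t<y$.

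The choice $n_j=\omega_a(\beta_j^\vee)$ gives a local trail through the extremal weights $w_j\omega_a$. It has loss $0$ and degree $M(t)$. So $F(w_t,y-t)\to0$ as $t\uparrow y$. Integrating from $0$ to $y$, we obtain
$$\min_k\,(\bar K_k+yk)=\sum_i\min(y,\nu_i)\qquad(y>0). \tag{5}$$

It remains to deduce that, for every line state,
$$\bar K_k=\sum_{i>k}\nu_i . \tag{6}$$
Suppose first that the rows have distinct lengths. Then each $k$ from $0$ to the number of rows is the slope of the right side of (5) on an open interval. This gives (6) for those $k$, and hence for all $k$.

In general, represent the state by a chain with $N$ edges and vary the positions. When the positions are strictly increasing, the history starts with this chain and records $N/2$ rows. Their lengths and riggings are $N$ real parameters. The downward construction in Proposition 9 expresses the positions as one of countably many affine functions of these parameters. Indeed, once the sequence of chains and collisions is fixed, each step ends at $0$, at a row length, or where two given corners of different speeds meet. So the positions that give two rows of equal length form a null set.

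Each $\bar K_k$ is continuous in the positions. Therefore $k\mapsto\bar K_k$ is convex for every line state. It is also non-increasing and eventually zero, so $\bar K_k=\sum_{i>k}\kappa_i$ for some real Young diagram $\kappa$. Then (5) says that $\sum_i\min(y,\kappa_i)=\sum_i\min(y,\nu_i)$ for all $y$, whence $\kappa=\nu$. This proves (6), and Lemma 10 finishes the proof. ∎

Corollary 8(1) follows from Proposition 3. For Corollary 8(2), note that Lemma 10 needs only dominance of $\lambda$. Changing $\lambda$ by $\epsilon\rho^\vee$ changes each $\bar K_k$ by $O(\epsilon L)$, and (6) applies to the perturbed line state.

### 3.4. Fan Lemma

We lift chains to alcoves. The resulting order is Lusztig's generic order [Lu], whose relation to the quantum Bruhat graph is known from [LaS]. Related chain counts underlie the Chevalley formulas in [LeS, LNS].

A *wall* is the zero set of a function $\psi=\beta+j$ with $\beta\in\Phi^+$ and $j\in\mathbb Z$. Let $C_0$ be the alcove on which $-1<\beta<0$ for all $\beta\in\Phi^+$. Every alcove is uniquely of the form $C(w,k)=w^{-1}C_0-k$ with $k\in Q^\vee$. Its *depth*, computed at any of its points $P$, is
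$$-\sum_{\beta>0}\lfloor\beta(P)\rfloor=2\operatorname{ht}k-\ell(w)+|\Phi^+| .$$

Reflection in the wall $\psi=\beta+\beta(k)+n$ sends $C(w,k)$ to $C(ws_\beta,k+n\beta^\vee)$. The function $\psi$ is positive on $C(w,k)$ exactly when $n\ge d(-w\beta)$. In that case, by Lemma 11, the depth increases by at least one. It increases by exactly one if and only if $w\to ws_\beta$ is an edge of type $n$.

So a chain from $u$ to $u'$ of weight $k$ is a sequence of reflections from $C=C(u,0)$ to $C'=C(u',k)$, each passing from the positive to the negative side of its wall and raising the depth by one. There are finitely many such chains. By (3), the $j$th wall meets the line $m+\mathbb R\lambda$ at $m+v_j\lambda$. Call $m$ *generic* if this line meets distinct walls at distinct points. Generic offsets are dense.

Fix $k=\operatorname{wt}(u,u')+n$ with $n\in Q_+^\vee$. Adding loops to a shortest chain shows that chains of weight $k$ exist.

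*Step 1: for generic $m$, exactly one chain from $C$ to $C'$ has strictly decreasing speeds.*

Choose a point $o$ on the line, off the walls and far out in the direction $\lambda$. We take it so far that $\beta(o)>\beta(P)+1$ for all $\beta>0$ and all $P$ in the alcoves of our chains. Use the alcove of $o$ as the base alcove for the affine Weyl group. On these alcoves, the Coxeter length equals the depth plus a constant. So our chains are maximal chains of the Bruhat interval $[C,C']$.

Order all walls by the value of $-\beta(\lambda)/\psi(o)$. This is a reflection order for the affine Weyl group. The walls with $\psi(o)>0$ come first, in the order in which the ray $o-\mathbb R_+\lambda$ meets them. All walls of our chains are among these.

By Dyer's theorem [D, Proposition 4.3], a Bruhat interval has exactly one maximal chain that is increasing for a given reflection order. This proves uniqueness. For existence, note that the last wall of Dyer's chain separates $o$ from $C'$, and so has $\psi(o)>0$. The same then holds for all its earlier walls. Each step therefore passes from the positive to the negative side, and raises the depth by at least one. The number of steps equals the total change of depth, so each step is an edge.

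*Step 2: for generic $m$, the number of chains from $C$ to $C'$ with strictly increasing speeds is $1$ if $n=0$, and $0$ otherwise.*

Work in the vector space spanned by the alcoves on chains from $C$ to $C'$. For a wall $H$, let $Q_H$ send an alcove to its mirror image if that is an edge within this set, and to zero otherwise. Then $Q_H^2=0$.

Apply the operators $1+Q_H$ in order of decreasing speed. By Step 1, their product is the matrix whose entry is $1$ when two alcoves are joined by a chain, and $0$ otherwise. This matrix does not depend on $m$. Its inverse is the product of the $1-Q_H$ in the opposite order. Up to sign, the $(C,C')$ entry of the inverse is the number we want. So this number does not depend on the generic offset either.

Take a generic offset $m=R\zeta_0$, with $R$ large and the ratios $\beta(\zeta_0)/\beta(\lambda)$ distinct. Edges with different labels then have their speeds ordered by $-\beta(\zeta_0)/\beta(\lambda)$, which is a reflection order on $\Phi^+$. Two consecutive edges with the same label $\beta$ have speeds $v$ and $v-1/\beta(\lambda)$. So the speeds increase exactly when the labels strictly increase, and (Q2) gives the claim.

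*Step 3: equal speeds.* We need the following fact, here and in §4.

**Lemma 13.** The linear span $U$ of the functions $\psi$ along a chain depends only on its end alcoves. If its weight exceeds $\operatorname{wt}(u,u')$ by $\sum n_a\alpha_a^\vee$ with $n_a>0$, then $U$ contains $\alpha_a$ and the constant $1$.

*Proof.* Bruhat intervals are shellable [BW]. So any two maximal chains in $[C,C']$ are connected by moves that change one element. Such a move rewrites a nontrivial product of two reflections as another product of two reflections. The two pairs of walls then have the same intersection, or are all parallel. In either case the span is preserved.

For the last assertion, use a chain containing a loop of colour $a$. The two walls of the loop are $\alpha_a+j$ and $\alpha_a+j+1$ for some $j$. ∎

Now let $m$ be arbitrary. The walls of a block of consecutive edges with equal speed pass through one point. By Lemma 13, the block has minimal weight, and every chain between its end alcoves has that same constant speed.

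Choose a generic $m'$ so close to $m$ that strict inequalities between speeds persist for all the chains concerned. The chain of Step 1 for $m'$ is converging for $m$. Conversely, take any chain that is converging for $m$, and replace each block by its chain from Step 1. The result is similar to the given chain and has strictly decreasing speeds for $m'$, so it is the chain of Step 1. This proves (2). The same argument with Step 2, which applies to the blocks because they have minimal weight, proves (1).

*Step 4: the average speed.* Use a $W$-invariant norm. Let $P_0\in C$, and let $P_j$ be its successive mirror images along a chain. For $Z=m+v\lambda$ we have
$$|P_j-Z|^2-|P_{j-1}-Z|^2=|\beta_j^\vee|^2\,\psi_j(P_{j-1})\,\beta_j(\lambda)\,(v-v_j).$$
The coefficient of $v-v_j$ is positive. The last point $P_j$ depends only on $P_0$ and $C'$. So the sum over $j$ is an affine function of $v$ that does not depend on the chain. Its zero is the average required in (3). ∎

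### 3.5. Localization Lemma

Both minima are continuous in the positions, so we may assume $x_1<\dots<x_N$. Take a based trail minimizing $D+y\deg$. Let $x$ be one of its points, and let $X$ be the product of the root vectors placed there. Put $u=w(x-)$ and $u'=w(x)$. For a monomial $Y$ in root vectors with the same weight as $X$, replace $X$ by $Y$ in the whole word. The new word multiplies $v_a$ by a scalar, which we call $\Theta(Y)$. In particular $\Theta(X)\ne0$.

By minimality, $\Theta(Y)=0$ in each of the following cases.

* The degree of $Y$ is smaller than that of $X$.
* The degrees agree, and the factor applied first is $E_\gamma$ with $u^{-1}\gamma>0$. Otherwise, moving that factor slightly to the left of $x$ would lower the loss.
* The degrees agree, and the factor applied last is $E_\gamma$ with $u'^{-1}\gamma<0$. Otherwise, moving that factor slightly to the right of $x$ would lower the loss.

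Let $\mathfrak s$ be the nilpotent Lie algebra with basis $E_\gamma$, indexed by all roots, and with the following bracket. The bracket $[E_\gamma,E_{\gamma'}]$ is the one in $\mathfrak g$ if $\gamma+\gamma'$ is a root with $d(\gamma+\gamma')=d(\gamma)+d(\gamma')$, and is zero otherwise. This is the degeneration used in [F].

Keep $\Theta$ on monomials with the weight and degree of $X$, and set it to zero on all others. The relations of $\mathfrak s$ and $\mathfrak g$ differ by terms of lower degree, since elements of $\mathfrak h$ act by scalars on weight spaces. So the first case shows that $\Theta$ descends to $U(\mathfrak s)$. It defines a nonzero polynomial function on the group $\exp\mathfrak s$. By the other two cases, this function is right invariant under $\exp\mathfrak a$ and left invariant under $\exp\mathfrak b$, where
$$\mathfrak a=\operatorname{span}\{E_\gamma:u^{-1}\gamma>0\},\qquad \mathfrak b=\operatorname{span}\{E_\gamma:u'^{-1}\gamma<0\}.$$

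If $x$ is not a corner, then $\mathfrak a+\mathfrak b=\mathfrak s$, and the function is constant. Then $X$ has degree zero and weight zero, so it is empty.

If $x=x_j$, put $\delta=\delta_j$. We claim that
$$\mathfrak b+\mathbb CE_\delta+e^{\operatorname{ad}E_\delta}\mathfrak a=\mathfrak s. \tag{7}$$
The vector $E_{-\delta}$ lies in $\mathfrak b$, and the span of each $\delta$-string is stable under $\operatorname{ad}E_\delta$. A string that is not mixed lies wholly in $\mathfrak a$ or wholly in $\mathfrak b$.

On a mixed string with $n$ members, Lemma 11 shows that $\operatorname{ad}E_\delta$ acts as it does in $\mathfrak g$. So we can identify its span with the polynomials in a variable $T$ of degree less than $n$, with $\operatorname{ad}E_\delta=d/dT$. With $q$ as in the proof of Lemma 11, $\mathfrak b$ consists of the multiples of $T^q$, and $e^{\operatorname{ad}E_\delta}\mathfrak a$ consists of the multiples of $(T+1)^{n-q}$. These subspaces have dimensions $n-q$ and $q$ and meet only in zero. This proves (7).

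By (7), the set $\exp\mathfrak b\cdot\exp(\mathbb CE_\delta)\cdot\exp\mathfrak a$ contains an open set. Our function therefore does not vanish on $\exp(\mathbb CE_\delta)$, and $\Theta(E_\delta^{n_j})\ne0$ for some $n_j$. Replace $X$ by this power. The loss and the degree are unchanged. Doing this at each point in turn gives a local minimizer. ∎

## 4. A continuous KKR bijection for every root system

### 4.1. Rigged configurations

Write a row as a triple $(a,y,J)$ of colour, length and rigging. For a finite multiset of rows, define the vacancy numbers
$$p_a(y)=L\alpha_a(\lambda)-\sum_{(b,y',J')}\alpha_a(\alpha_b^\vee)\min(y,y').$$
The multiset is a *rigged configuration* if $0\le J\le p_a(y)$ for each of its rows $(a,y,J)$.

**Theorem 14.** The algorithm is a bijection from highest states on $[0,L)$ to rigged configurations.

For $\mathfrak{sl}_2$ this is the bijection of [T, §4]. In Example 6, each of the three riggings equals its vacancy number. By Proposition 9, it suffices to interpret the two bounds on $J$. We do this in Lemmas 15 and 17.

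### 4.2. The lower bound

Call a line state *good* if it equals $1$ on $(-\infty,0)$ and its path satisfies $\alpha_i(\pi(x))\ge0$ for $x\ge0$ and $1\le i\le r$.

**Lemma 15.** A line state is good if and only if all its riggings are nonnegative.

*Proof.* First let $u\to u'$ be an edge with $u^{-1}\alpha_i<0<u'^{-1}\alpha_i$, where $i\neq0$. We claim that $\delta=\alpha_i$. Otherwise $\alpha_i$ lies in a mixed string and is not its first member. Lemma 11 then makes both $\delta$ and $\alpha_i-\delta$ positive roots, which is impossible.

For a piece of the history and a height $t$ in it, consider two conditions.

* (A) The state $w_t$ is good, and all $x_j\ge0$.
* (B) We have $\delta_j(\eta_t(x_j))\ge0$ whenever $\delta_j$ is one of $\alpha_1,\dots,\alpha_r$.

Clearly (A) implies (B). Assume (B), and suppose that $x_1<0$. Choose $i$ with $w_1^{-1}\alpha_i<0$, and let $j>1$ be the first index with $w_j^{-1}\alpha_i>0$. Then $\delta_j=\alpha_i$ and $\alpha_i(\eta_t(x_j))\le x_1\alpha_i(\lambda)<0$, a contradiction. So all $x_j\ge0$. By the claim, the minimum of $\alpha_i\circ\eta_t$ on $[0,\infty)$ is attained at $0$ or at a corner with $\delta_j=\alpha_i$. Hence (A) holds.

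By (4), condition (B) does not depend on $t$ within a piece. By (H2), a piece satisfies (A) exactly when the next piece does and all rows recorded between them have $x\ge0$. The last piece satisfies (A). The first piece does so exactly when the initial state is good. ∎

### 4.3. The upper bound

Let $\zeta:[0,\infty)\to\mathfrak h$ be continuous, piecewise linear and eventually constant, with $\zeta(0)=0$. Define *$\zeta$-histories* by using the offset $\dot\zeta$ instead of $0$, with the break points of $\zeta$ among the ends of the pieces. A row recorded at $(x,t)$ now receives the rigging $\alpha_a(P)$, where $P=x\lambda+\zeta(t)$.

The Fan Lemma allows any offset, and the proof of (5) does not use $m_0=0$. So each line state starts a unique $\zeta$-history, and the lengths of its rows do not depend on $\zeta$.

**Lemma 16.** The riggings do not depend on $\zeta$ either.

*Proof.* Let $\mathcal V$ be the $\mathbb Q$-span of the row lengths and of the numbers $\beta(x\lambda)$, where $\beta$ is a root and $x$ is an initial jump point. This countable set does not depend on $\zeta$.

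Lift the whole chain to alcoves, starting from $C_0$. By (3), a corner with wall $\beta+j$ keeps the value $\beta(P)+tj$ constant as it moves. Initially these values lie in $\mathcal V$. We show that this persists. At the end of a piece, let $U$ be the span of the walls arriving at a point. By Lemma 13, the leaving walls lie in $U$ if $t$ is not a row length, and in $U+\mathbb R1$ in any case. All walls are rational, so the new values lie in $\mathcal V$. If a row of colour $a$ is recorded at this point, then $\alpha_a\in U$, and so its rigging lies in $\mathcal V$.

Now consider the $s\zeta$-histories for $0\le s\le1$. The number of pieces is bounded uniformly in $s$, by the proof of Proposition 9. The speeds are bounded, and the last piece starts at the length of the longest row.

Given $s_n\to s$, pass to a subsequence with a fixed sequence of chains and with convergent heights and positions. Discard the pieces that shrink to a point. The limit is an $s\zeta$-history with the same initial state, and hence is the unique one. The rows recorded in a small rectangle account for the difference between the weights of the corners entering and leaving it. So the rows of the limit are the limits of the rows.

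Thus the riggings of each colour and length, arranged in increasing order, are continuous in $s$. They take values in the countable set $\mathcal V$, so they are constant. ∎

**Lemma 17.** A line state equals $1$ on $[L,\infty)$ if and only if $J\le p_a(y)$ for all its rows $(a,y,J)$.

*Proof.* Use Lemma 16 with
$$\zeta(t)=-\sum_{(b,y',J')}\min(t,y')\,\alpha_b^\vee .$$
By (H1), the offset $\dot\zeta$ is the negative of the weight of the chain, so $m_N=0$. The last edge ends at $1$ and therefore has type $0$. By (3), its speed is zero.

So the last corner does not move within a piece. By (H2), the last jump point of the initial state is the largest position $x$ at which a row is recorded. Finally, a row recorded at $(x,y)$ has
$$J=\alpha_a(x\lambda+\zeta(y))=p_a(y)+(x-L)\,\alpha_a(\lambda).$$
Hence $x\le L$ if and only if $J\le p_a(y)$. ∎

Highest states on $[0,L)$ are exactly the good line states that equal $1$ on $[L,\infty)$. So Proposition 9 and Lemmas 15 and 17 prove Theorem 14.

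## 5. Concluding remarks

We have extended the identification of Young diagrams in [T], the convexity of the conserved quantities, and the continuous KKR bijection to all simple Lie algebras. The forests of the rank one proof are replaced by two local statements. The Fan Lemma resolves collisions in either direction of the height, and the Localization Lemma reduces the Lax invariants to contributions from the corners.

Three limitations remain.

1. For singular $\lambda$, including the alphabet $\{1,\dots,r+1\}$ mentioned in [T], we obtain the Young diagrams by Corollary 8(2), but we have not proved the bijection.
2. For $r\ge2$, we do not claim that every periodic state is equivalent under $\mathcal G$ to a highest one. Theorem 7 describes only the orbits that contain a highest state.
3. We have not proved that, on integral data in higher rank, our bijection agrees with the discrete KKR bijection.
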